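\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bo}{{\mathcal O}}
\newcommand{\bp}{{\mathcal P}}
\newcommand{\D}{{\mathfrak D}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{K\"ahler differentials and normal integral bases\\ in wildly ramified extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove versions of the theorems of Noether and Leopoldt which allow arbitrarily wild ramification, at the price of a bounded denominator. For any Galois extension $L/K$ of $p$-adic fields with group $G$, the quotient of $\bo_L$ by the integers fixed by a deep ramification subgroup is projective over $\Z_p[G]$ up to an explicit power of $p$, independent of $L$ and $K$. When $G$ is abelian, this quotient is generated over $\bo_K[G]$ by a single element, up to a power of $p$ independent of $L$. In particular, every layer of every Lubin-Tate tower has a normal integral basis modulo the preceding layer, with denominators bounded along the tower.

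As an application, we determine, up to constants depending only on $K$, how far the valuation ring of an abelian extension of $K$ is from being free over its associated order. Freeness forces the wild inertia group to have a cyclic subgroup of bounded index.
\end{abstract}

\section*{Introduction}

Two classical theorems describe the valuation ring $\bo_L$ of a Galois extension $L/K$ of $p$-adic fields as a module over $G=\Gal(L/K)$. By Noether's theorem, $\bo_L$ is projective over $\bo_K[G]$ exactly when $L/K$ is tamely ramified. By Leopoldt's theorem \cite{Leopoldt,Lettl}, if $L$ is abelian over $\Q_p$ then $\bo_L$ is free over its associated order
$$\A_{L/K}=\{\lambda\in K[G]:\lambda\bo_L\subseteq\bo_L\}\enspace.$$
At the heart of the second theorem is the decomposition
\begin{equation}\label{cyclo}
\Z_p[\zeta_{p^n}]=\Z_p[G]\,\zeta_{p^n}\oplus\Z_p[\zeta_{p^{n-1}}]\qquad(n\ge2)\enspace.
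\end{equation}
It says that the part of the ring of integers which is new at level $n$ has one generator over the \emph{group ring}, however wild the ramification. A long-standing aim of the local theory, surveyed in \cite{Thomas}, is to understand what becomes of this over other base fields, where Lubin-Tate extensions take the place of cyclotomic ones.

Pickett and Thomas \cite{PT} used formal group exponentials to construct Galois module generators in the weakly ramified subextensions of the second Lubin-Tate layer. Weakly ramified extensions are now understood in general, by work of K\"ock \cite{Kock} and Johnston \cite{Johnston}. Higher in the tower, Taylor \cite{Taylor} proved freeness over the associated order for the $(m+r)$th layer over the $r$th when $m\le r$, so that the base field has to grow. Byott \cite{Byott97} showed that this fails for $m>r\ge1$ unless the tower is over $\Q_p$, and found in \cite{Byott99} that freeness can already fail for the second layer over the ground field. For an arbitrary wild extension, Del Corso, Ferri and Lombardo \cite{DFL} bound the least index of a free submodule of $\bo_L$; their bound grows with $L$.

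We show that the existence of a generator in (\ref{cyclo}) is a general phenomenon. Up to a bounded denominator, it holds for all abelian extensions of every $p$-adic field, and its projective form holds for all Galois extensions. What is special to $\Q_p$ is the way in which the layers fit together.

\bigskip
\noindent
{\bf Notation.} Let $p$ be any prime, and let $v$ be the valuation on $\bar\Q_p$ with $v(p)=1$. A $p$-adic field is a finite extension $K$ of $\Q_p$ in $\bar\Q_p$. We write $\bo_K$, $\bp_K$ and $e_K$ for its valuation ring, maximal ideal and absolute ramification index. The different of $L/K$ is $\D_{L/K}$, and $d_K=v(\D_{K/\Q_p})$. For a finite group $H$ we put $\Tr_H=\sum_{h\in H}h$ and $\varepsilon_H=\Tr_H/|H|$. The $n$th Lubin-Tate extension of $K$ with respect to a uniformising parameter $\pi$ is $K_{\pi,n}$.

\bigskip
\noindent
{\bf Presentation of the paper.} Let $R$ be $\Z_p$ or $\bo_K$. We call an $R[G]$-lattice $M$ \emph{$p^a$-projective} if multiplication by $p^a$ on $M$ factors through a free $R[G]$-module of finite rank. For $a=0$ this is projectivity. In general it implies that $p^a$ kills the Tate cohomology of $M\otimes_RT$, in all degrees, for all subgroups of $G$ and all $R[G]$-modules $T$.

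For an integer $s\ge0$, consider the ramification subgroup
$$G[s]=\{g\in G: v(gx-x)\ge p^{-s}\text{ for all }x\in\bo_L\}\enspace.$$
For instance, the subgroup fixing $\zeta_{p^{n-1}}$ in (\ref{cyclo}) lies in $G[1]$ for every $n$. Our core result is the following.

\begin{ithm}\label{T1}
Let $L/K$ be any finite Galois extension of $p$-adic fields, with group $G$, and let $H$ be a normal subgroup of $G$ contained in $G[s]$. Then $\bo_L/\bo_{L^H}$ is $p^{6s+15}$-projective over $\Z_p[G]$, and $p^{6s+15+\lceil d_K\rceil}$-projective over $\bo_K[G]$.
\end{ithm}

By contrast, $\bo_L$ itself can only be $p^a$-projective if $a\ge\lfloor v(\D_{L/K})\rfloor$, as its Tate cohomology in degree $0$ shows. Theorem~\ref{T1} gives a uniform statement along $p$-adic Lie towers.

\begin{icor}\label{C1}
Let $L_\infty/K$ be a totally ramified Galois extension whose group $\mathcal G$ is a closed subgroup of $GL_r(\Z_p)$, and let $L_n$ be the field fixed by the kernel $\mathcal G(n)$ of reduction modulo $p^n$. There is a constant $c$ such that $\bo_{L_n}/\bo_{L_{n-1}}$ is $p^c$-projective over $\bo_K[\Gal(L_n/K)]$ for every $n\ge1$.
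\end{icor}

In the abelian case we pass from projectivity to a generator.

\begin{ithm}\label{T2}
Let $K$ be a $p$-adic field and $s\ge0$. There is an explicit integer $c=c(K,s)$ such that, for every finite abelian extension $L/K$ with group $G$ and every subgroup $H\subseteq G[s]$,
\begin{enumerate}
\item there is an element $x\in\bo_L$ with $p^c\bo_L\subseteq\bo_K[G]\,x+\bo_{L^H}$;
\item $p^c(1-\varepsilon_H)\A_{L/K}\subseteq(1-\varepsilon_H)\bo_K[G]$.
\end{enumerate}
\end{ithm}

\begin{icor}\label{C2}
There is a constant $c$, depending only on $K$, such that for every $\pi$ and every $n\ge2$ some $x_n\in\bo_{K_{\pi,n}}$ satisfies
$$p^c\,\bo_{K_{\pi,n}}\subseteq\bo_K[\Gal(K_{\pi,n}/K)]\,x_n+\bo_{K_{\pi,n-1}}\enspace.$$
\end{icor}

Up to a scalar, every non-zero fractional ideal of $L$ lies between $p\bo_L$ and $\bo_L$. With slightly larger constants, these results therefore hold for all ideals, including the square root of the inverse different studied in \cite{PT}.

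\medskip
We then turn to the whole ring $\bo_L$. Let $\delta(L/K)$ be the least integer $a\ge0$ such that $p^a\bo_L\subseteq\A_{L/K}\,x$ for some $x\in\bo_L$. Thus $\delta(L/K)=0$ if and only if $\bo_L$ is free over its associated order. Let $p^{\nu(L/K)}$ be the least index of a cyclic subgroup in the wild inertia group of $L/K$.

\begin{ithm}\label{T3}
Let $K$ be a $p$-adic field. There is a constant $c$, depending only on $K$, such that every finite abelian extension $L/K$ satisfies
$$\frac{\nu(L/K)}{2[K:\Q_p]}-c\ \le\ \delta(L/K)\ \le\ 2\nu(L/K)+c\enspace.$$
In particular, if $\bo_L$ is free over $\A_{L/K}$, then the wild inertia group has a cyclic subgroup whose index is bounded in terms of $K$.
\end{ithm}

So Leopoldt's theorem holds with bounded denominators in a family of abelian extensions of $K$ if and only if their wild inertia groups are cyclic up to bounded index. Exact freeness over an absolutely unramified base was studied by Berg\'e \cite{Berge} and Burns \cite{Burns91}. For odd $p$, Burns \cite{Burns00} classified the abelian extensions in which some ideal is free over its associated order in $\Q_p[G]$. Theorem~\ref{T3} concerns the order in $K[G]$, with no condition on $K$.

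The closest recent work is that of Berger, Sprang and Steingart \cite{BSS} on bounded functions on the character variety; see also Colovi\'c \cite{Colovic}. For $K$ the unramified quadratic extension of $\Q_p$ and $\pi=p$, they prove that $\A_{K_{\pi,n'}/K}$ projects onto the group ring of the $n$th layer for some $n'$ (\cite{BSS}, Thm.~5.1). The proof of Theorem~\ref{T3} gives a statement of this kind for all $K\neq\Q_p$, with a linear bound on $n'$.

\begin{icor}\label{C3}
Let $K\ne\Q_p$. Let $\bar G_n$ be the quotient of $\Gal(K_{\pi,n}/K)\cong(\bo_K/\bp_K^n)^\times$ by the image of the $p$-power roots of unity of $K$. There is a constant $c$, depending only on $K$, such that for $n'\ge2n+c$ the image of $\A_{K_{\pi,n'}/K}$ in $K[\bar G_n]$ is exactly $\bo_K[\bar G_n]$.
\end{icor}

The proof of Theorem~\ref{T1} uses the formula $hx-x=\int_x^{hx}\dd Y$ to factor $\Tr_H-|H|$ through the module of K\"ahler differentials of $\bo_L$, modulo a high power of $p$. We then show that maps to this module are very nearly norms. That step is a finite-level form of two known ideas: Tate's vanishing theorem for the cohomology of $\mathbb C_p(1)$ \cite{Tate}, and Fontaine's description of differentials by roots of unity \cite{Fontaine}. Uniform torsion bounds for the cohomology of rings of integers go back to Sen \cite{Sen69}; see also \cite{BSSW}.

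Our constants are not optimised. Unlike those of \cite{PT}, our generators are not given in closed form, and we do not know whether Theorem~\ref{T2} extends to non-abelian groups.

\bigskip
\noindent
{\bf Organisation of the paper.} Section~\ref{background} collects the facts we use about ramification, differentials and lattices. Section~\ref{sec2} treats the module of differentials and proves Theorem~\ref{T1} and Corollary~\ref{C1}. Section~\ref{applications} deals with abelian extensions and proves the remaining results.

\section{Background}\label{background}

\subsection{Ramification}

We use the following facts from (\cite{Serre}, Chap.~III, IV and XV). For a finite extension $L/K$ of $p$-adic fields, the ideal $\Tr_{L/K}(\bo_L)$ satisfies
\begin{equation}\label{trace}
\lfloor v(\D_{L/K})\rfloor\le v(\Tr_{L/K}(\bo_L))\le v(\D_{L/K})\enspace.
\end{equation}
If $L/K$ is Galois, with ramification groups $G^t$ in the upper numbering, Hilbert's formula reads
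\begin{equation}\label{hilbert}
v(\D_{L/K})=\frac1{e_K}\int_{-1}^\infty\left(1-\frac1{|G^t|}\right)\dd t\enspace.
\end{equation}
If $G$ is abelian and $t>0$, then $G^t$ is the image of $1+\bp_K^{\lceil t\rceil}$ under the reciprocity map. Hence, for abelian $L/K$ and $k\ge1$,
\begin{equation}\label{conductor}
1+p^k\bo_K\subseteq N_{L/K}(L^\times)\quad\Longrightarrow\quad v(\D_{L/K})\le k\enspace.
\end{equation}

\begin{lemma}\label{deep}
Let $L/K$ be a finite Galois extension with group $G$.
\begin{enumerate}
\item If $u\ge e_K$ and $|G^{u-e_K}|\le p^s$, then $G^u\subseteq G[s]$.
\item If $H$ is a subgroup of $G[s]$, then $v(|H|)\le2s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in G^u$ and $x\in\bo_L$ we have
$$v(gx-x)\ge\frac1{e_K|G^0|}\int_0^u[G^0:G^t]\,\dd t\ge\frac1{e_K}\int_{u-e_K}^u\frac{\dd t}{|G^t|}\ge p^{-s}\enspace.$$
For Part~2, put $j=v(|H|)$. The extension $L/L^H$ is totally ramified. Hilbert's formula and the usual upper bound for the different (\cite{Serre}, Chap.~III, \S6) give
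$$(|H|-1)p^{-s}\le v(\D_{L/L^H})<1+j\enspace.$$
So $p^j\le|H|\le p^s(1+j)$. If $j\ge2s+2$, then $p^{j-s}\ge2(j-s)\ge j+2$, a contradiction.
\end{proof}

\subsection{K\"ahler differentials}\label{kahler}

Write $\Omega_L=\Omega^1_{\bo_L/\Z_p}$. Choose $\omega$ with $\bo_L=\Z_p[\omega]$, and let $P\in\Z_p[Y]$ be its minimal polynomial. Then
$$\Omega_L=\bigl(\Z_p[Y]/(P,P')\bigr)\,\dd\omega\cong\bo_L/\D_{L/\Q_p}\enspace.$$
Automorphisms of $L$ over $\Q_p$ act semilinearly on $\Omega_L$ and commute with $\dd:\bo_L\to\Omega_L$. For a finite extension $L'/L$ there is an exact sequence
$$\bo_{L'}\otimes_{\bo_L}\Omega_L\longrightarrow\Omega_{L'}\longrightarrow\Omega^1_{\bo_{L'}/\bo_L}\longrightarrow0\enspace.$$
The first map is injective, by comparison of lengths and transitivity of the different. We may thus regard $\Omega_L$ as a subgroup of $\Omega_{L'}$. It generates the unique $\bo_{L'}$-submodule whose annihilator has valuation $d_L$.

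\subsection{Lattices and norms}\label{norms}

Let $R$ be $\Z_p$ or $\bo_K$, and let $G$ be a finite group. For an $R$-linear map $\phi:M\to M'$ between $R[G]$-modules, put $\N(\phi)=\sum_{g\in G}g\phi g^{-1}$. We call such maps \emph{norms}. The composite of a norm with an $R[G]$-linear map, on either side, is again a norm.

If $M$ is a lattice, then $\N(\phi)$ factors through the free module $R[G]\otimes_RM$, where $G$ acts on the first factor, by $x\mapsto\sum_g g\otimes g^{-1}x$ and $g\otimes x\mapsto g\phi(x)$. Conversely, the identity of a free module is a norm. This gives Higman's criterion \cite{Higman}: \emph{$M$ is $p^a$-projective if and only if $p^a\,\mathrm{id}_M$ is a norm.}

\begin{lemma}\label{scalars}
Let $k=\lceil d_K\rceil$.
\begin{enumerate}
\item An $\bo_K[G]$-lattice which is $p^a$-projective over $\Z_p[G]$ is $p^{a+k}$-projective over $\bo_K[G]$.
\item For any $p$-adic field $F$, the maximal order of $K\otimes_{\Q_p}F$ lies in $p^{-k}(\bo_K\otimes_{\Z_p}\bo_F)$.
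\end{enumerate}
\end{lemma}

\begin{proof}
Let $(b_i)$ be a $\Z_p$-basis of $\bo_K$ and $(b_i^*)$ the dual basis for the trace form. Then $p^kb_i^*\in\bo_K$ and $\sum b_ib_i^*=1$, and $\sum yb_i\otimes b_i^*=\sum b_i\otimes yb_i^*$ for $y\in K$. If $\N(\phi)=p^a$, the map $x\mapsto\sum b_i\phi(p^kb_i^*x)$ is therefore $\bo_K$-linear, with norm $p^{a+k}$. For Part~2, write an integral element as $x=\sum b_i^*\otimes\Tr_{K\otimes F/F}(b_ix)$.
\end{proof}

\section{The Galois module $\Omega_L$}\label{sec2}

In this section $L/K$ is a finite Galois extension of $p$-adic fields with group $G$, and $m=\lfloor d_L\rfloor$. Norms are taken of $\Z_p$-linear maps.

\subsection{Maps to $\Omega_L$}

Suppose that $m\ge2$. Let $\zeta$ be a primitive $p^m$th root of unity, $F=\Q_p(\zeta)$ and $C=\Gal(F/\Q_p)$. Since $d_F=m-1/(p-1)$, we have
\begin{equation}\label{close}
0\le d_L-d_F<2\enspace.
\end{equation}
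Let $E$ be the maximal order of $L\otimes_{\Q_p}F$. It is a product of copies of $\bo_{LF}$. The group $G\times C$ acts on $E$ and on $\Omega_E=\Omega^1_{E/\Z_p}$. By Subsection~\ref{kahler}, $\Omega_L$ embeds in $\Omega_E$, and its elements are fixed by $C$. The differential
$$\theta=\zeta^{-1}\dd\zeta\in\Omega_E$$
is fixed by $G$.

\begin{lemma}\label{E}
\begin{enumerate}
\item There is an element $z\in E$ with $\Tr_G(z)=p^4$.
\item We have $p^2\Omega_L\subseteq E\theta$ and $\Tr_C(E\theta)\subseteq\Omega_L$.
\item The annihilator of $\theta$ in $E$ is contained in $p^{m-1}E$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{trace}),
$$N_{L/\Q_p}(1+p^2\bo_L)=\exp\bigl(p^2\Tr_{L/\Q_p}(\bo_L)\bigr)\subseteq1+p^m\Z_p\subseteq N_{F/\Q_p}(F^\times)\enspace.$$
By functoriality of the reciprocity map, $1+p^2\bo_L$ consists of norms from $LF$. So $v(\D_{LF/L})\le2$ by (\ref{conductor}), and (\ref{close}) gives
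$$v(\D_{LF/KF})\le d_{LF}-d_F=v(\D_{LF/L})+d_L-d_F\le4\enspace.$$
Now $\Tr_G$ is the trace from $L\otimes F$ to $K\otimes F$. Applying (\ref{trace}) over each factor of $K\otimes F$ proves Part~1.

In each factor of $\Omega_E$, the submodules generated by $\theta$ and by $\Omega_L$ have annihilators of valuation $d_F$ and $d_L$ respectively. This proves Part~3, and with (\ref{close}) it gives $p^2E\Omega_L\subseteq E\theta\subseteq E\Omega_L$. Finally, $\Tr_C(x\eta)=\Tr_C(x)\eta\in\Omega_L$ for $x\in E$ and $\eta\in\Omega_L$, since $E^C=\bo_L$.
\end{proof}

The next result holds for every value of $m$.

\begin{proposition}\label{omega}
Let $M$ be a $\Z_p[G]$-lattice and $f:M\to\Omega_L$ a $\Z_p[G]$-linear map. Then $p^{12}f$ is a norm.
\end{proposition}

\begin{proof}
If $m\le1$, then $p^2\Omega_L=0$. Assume $m\ge2$. As $M$ is $\Z_p$-free, Lemma~\ref{E} gives a $\Z_p$-linear map $\alpha_0:M\to E$ with $\alpha_0\theta=p^2f$. The map $\alpha=\N(z\alpha_0):M\to E$ is $G$-equivariant. Since $\theta$ is fixed by $G$ and $f$ is equivariant,
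$$\alpha\theta=\N(p^2zf)=p^6f\enspace.$$

Let $t=1+2p$, let $\gamma\in C$ send $\zeta$ to $\zeta^t$, and let $N$ be the order of $\gamma$. Then $\gamma\theta=t\theta$, and $t^N-1=p^mu$ with $u\in\Z_p^\times$. The values of $f$ are fixed by $\gamma$, so $((t\gamma-1)\alpha)\theta=0$. By Part~3 of Lemma~\ref{E},
$$(t\gamma-1)\alpha=p^{m-1}\beta$$
for some $\beta:M\to E$. This map is $G$-equivariant, because $E$ is torsion-free and $\gamma$ commutes with $G$. We apply $\sum_{i=0}^{N-1}(t\gamma)^i$, use $\gamma^N=1$ and cancel $p^{m-1}$ to obtain
$$pu\,\alpha=\sum_{i=0}^{N-1}t^i\gamma^i\beta\enspace,\qquad\text{hence}\qquad p^7uf=\sum_{i=0}^{N-1}\gamma^i(\beta\theta)\enspace.$$
Let $k=[C:\langle\gamma\rangle]$, which is $p-1$ for odd $p$ and $2$ for $p=2$. Summing over the cosets of $\langle\gamma\rangle$ gives $kp^7uf=\Tr_C(\beta\theta)$.

By Part~2 of Lemma~\ref{E}, the map $\phi=\Tr_C(z\beta\theta)$ takes values in $\Omega_L$. Its norm is
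$$\N(\phi)=\Tr_C\bigl(\Tr_G(z)\beta\theta\bigr)=kp^{11}uf\enspace.$$
Since $v(k)\le1$, the result follows.
\end{proof}

\subsection{Integration between conjugates}

\begin{proposition}\label{integral}
Let $H\subseteq G[s]$ be normal in $G$, and suppose that $m>s$. There is a $\Z_p[G]$-linear map $I:\Omega_L\to\bo_L/p^{m-s}\bo_L$ such that
$$I(\dd x)=p^s(\Tr_H-|H|)\,x\qquad\text{for all }x\in\bo_L\enspace.$$
\end{proposition}

\begin{proof}
Take $\omega$ and $P$ as in Subsection~\ref{kahler}. We have $P'(\omega)\in p^m\bo_L$ and $\deg P'<\deg P$, so $P'\in p^m\Z_p[Y]$. For $h\in H$ and $Q\in\Z_p[Y]$, define
$$J_h(Q)=\int_\omega^{h\omega}Q(Y)\,\dd Y\in L$$
by means of a polynomial primitive. Put $y=h\omega-\omega$, so that $v(y)\ge p^{-s}$. If $1\le j\le k$ and $p^l\le k<p^{l+1}$, then $v(j),v(k)\le l$, while $v(y^k)\ge p^{l-s}\ge\max\{0,2(l-s)\}$. Therefore
\begin{equation}\label{denoms}
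v(y^k/k)\ge-s\qquad\text{and}\qquad v\bigl(y^k/(jk)\bigr)\ge-2s\enspace.
\end{equation}
Expanding in powers of $Y-\omega$, the first inequality shows that $J_h(Q)\in p^{-s}\bo_L$, and hence that $J_h(P'Q)\in p^{m-s}\bo_L$.

Next, let $\tilde Q\in L[Y]$ be the primitive of $Q$ vanishing at $\omega$. Since $P(\omega)=P(h\omega)=0$, integration by parts gives
$$J_h(PQ)=-\int_\omega^{h\omega}P'(Y)\tilde Q(Y)\,\dd Y\enspace.$$
The right hand side is an $\bo_L$-linear combination of terms $p^my^k/(jk)$ with $1\le j<k$. By (\ref{denoms}) it lies in $p^{m-2s}\bo_L$. So the formula
$$I(Q(\omega)\,\dd\omega)=p^s\sum_{h\in H}J_h(Q)\mod p^{m-s}\bo_L$$
defines a $\Z_p$-linear map on $\Omega_L$. If $x=Q(\omega)$, then $J_h(Q')=hx-x$, which gives the stated value of $I(\dd x)$.

Finally, let $g\in G$ and write $g\omega=U(\omega)$ with $U\in\Z_p[Y]$. Then $g(Q(\omega)\,\dd\omega)$ is represented by the polynomial $(Q\circ U)U'$. As $U(h\omega)=hg\omega$, a change of variable gives
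$$J_h\bigl((Q\circ U)U'\bigr)=\int_{g\omega}^{hg\omega}Q(Y)\,\dd Y=g\bigl(J_{g^{-1}hg}(Q)\bigr)\enspace.$$
Summing over the normal subgroup $H$ shows that $I$ is equivariant.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\Delta=\Tr_H-|H|$, an equivariant endomorphism of $\bo_L$. We first show that $p^{2s+13}\Delta$ is a norm.

By (\ref{trace}), some element of $\bo_L$ has trace $p^{m+1}$ to $K$. Multiplication by this element has norm $p^{m+1}\mathrm{id}$. So $p^{m+1}$ times any equivariant endomorphism of $\bo_L$ is a norm, which settles the case $m\le s$.

If $m>s$, Proposition~\ref{omega} gives $p^{12}\dd=\N(\phi)$ for some $\phi:\bo_L\to\Omega_L$. Lift $I\circ\phi$ to a $\Z_p$-linear endomorphism $\psi$ of $\bo_L$. By Proposition~\ref{integral},
$$p^{s+12}\Delta=\N(\psi)+p^{m-s}\rho$$
for some endomorphism $\rho$, which is necessarily equivariant. After multiplication by $p^{s+1}$, both terms on the right are norms, as required.

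Now let $X=\bo_L/\bo_{L^H}$, with projection $\mathrm{pr}:\bo_L\to X$. As $\Delta$ kills $\bo_{L^H}$, it induces an equivariant map $\iota:X\to\bo_L$. As $\Tr_H$ kills $X$, we have $\mathrm{pr}\circ\Delta\circ\iota=|H|^2\,\mathrm{id}_X$. Hence $p^{2s+13}|H|^2\,\mathrm{id}_X$ is a norm. By Lemma~\ref{deep}, so is $p^{6s+15}\,\mathrm{id}_X$. Higman's criterion and Lemma~\ref{scalars} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
We may assume that $\mathcal G$ is infinite. Sen's theorem \cite{Sen72} provides an integer $a\ge0$ such that
$$\mathcal G^{(n+a)e_K}\subseteq\mathcal G(n)\subseteq\mathcal G^{(n-a)e_K}\qquad\text{for all }n\ge a\enspace.$$
For large $n$, put $G=\mathcal G/\mathcal G(n)$ and $u=(n-1-a)e_K$. Then $\Gal(L_n/L_{n-1})\subseteq G^u$. Also $G^{u-e_K}$ lies in $\mathcal G(n-2-2a)/\mathcal G(n)$, whose order is at most $p^s$ with $s=r^2(2a+2)$. Lemma~\ref{deep} and Theorem~\ref{T1} now apply with this $s$. For the finitely many remaining $n$, use $\N(\mathrm{id})=|G|\,\mathrm{id}$.
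\end{proof}

\begin{remark}
The exponent in Theorem~\ref{T1} has to grow linearly with $s$. Take $p$ odd, $K=\Q_p$, $L=\Q_p(\zeta_{p^s})$ and $H=G=G[s]$. By (\ref{cyclo}), $\bo_L/\Z_p$ has the non-zero direct summand $\Z_p[\zeta_p]/\Z_p$, on which a subgroup of order $p^{s-1}$ acts trivially. So the exponent is at least $s-1$.
\end{remark}

\section{Applications}\label{applications}

From now on $K$ is a fixed $p$-adic field, $D=[K:\Q_p]$ and $e=e_K$. All groups are abelian.

\subsection{Generators over commutative group rings}

A projective module of rank one over a local ring is free. We need a version of this with denominators, in which the loss does not depend on the order of the group.

\begin{proposition}\label{generator}
Let $G$ be a finite abelian group whose Sylow $p$-subgroup is generated by $r$ elements. Let $M$ be a $p^a$-projective $\bo_K[G]$-lattice such that $K\otimes_{\bo_K} M$ is a cyclic $K[G]$-module. Then $p^cM\subseteq\bo_K[G]\,x$ for some $x\in M$, where
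$$c=8ar+2a+2r+2\lceil d_K\rceil+1\enspace.$$
\end{proposition}

We shall extend $M$ to a line bundle on a union of polydiscs, and use that such a bundle is trivial. The first lemma provides the coordinates.

\begin{lemma}\label{split}
Let $G=\prod_{l=1}^r\langle\gamma_l\rangle$, with $\gamma_l$ of order $p^{n_l}$. Let $j\ge0$, $N_l=p^{\max\{n_l-j,0\}}$ and $b=2rj+\lceil d_K\rceil$. Then $\bo_K[G]$ embeds, with cokernel killed by $p^b$, in a finite product of $\bo_K$-algebras of the form
$$S=\bo_F[T_l:l\in\Sigma]\big/\bigl((1+T_l)^{N_l}-1:l\in\Sigma\bigr)\enspace,$$
where $F/K$ is finite and $\Sigma\subseteq\{l:n_l>j\}$. In each factor, $\gamma_l$ maps to $\xi_l(1+T_l)$ if $l\in\Sigma$ and to $\xi_l$ otherwise, for some $\xi_l\in\bo_F$ with $\xi_l^{p^{n_l}}=1$.
\end{lemma}

\begin{proof}
We use the following observation twice. Let $R$ be the valuation ring of a $p$-adic field, and let $f=\prod f_i$ be a factorisation into monic polynomials of a divisor of $U^{p^j}-1$ in $R[U]$. Then, for any $N\ge1$, the map $R[X]/(f(X^N))\to\prod R[X]/(f_i(X^N))$ is injective with cokernel killed by $p^j$. Indeed, idempotents in the group algebra of a group of order $p^j$ have denominators dividing $p^j$.

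Write $\Z_p[G]=\bigotimes_l\Z_p[X_l]/(X_l^{p^{n_l}}-1)$. With $\Phi$ denoting cyclotomic polynomials, we have
$$X_l^{p^{n_l}}-1=(X_l^{N_l}-1)\prod_{N_l<p^k\le p^{n_l}}\Phi_{p^k}(X_l)\enspace,$$
and every factor is a polynomial in $X_l^{N_l}$. So $\Z_p[G]$ embeds, with cokernel killed by $p^{rj}$, in the product of the rings $\Z_p[X_1,\dots,X_r]/(f_1,\dots,f_r)$ obtained by choosing one factor $f_l$ for each $l$.

If $f_l=X_l^{N_l}-1$ for all $l$, put $R=\Z_p$. Otherwise choose $i$ with $f_i=\Phi_{p^k}$ and $k$ maximal, put $R=\Z_p[X_i]/(f_i)=\Z_p[\zeta_{p^k}]$, and let $\xi_i$ be the class of $X_i$. Over $R$, each remaining $f_l$ is a product of distinct polynomials $X_l^{N_l}-\xi_l^{N_l}$, with $\xi_l\in R$ and $\xi_l^{p^{n_l}}=1$. Splitting again costs at most $p^{rj}$. We substitute $X_l=\xi_l(1+T_l)$ and discard the variables with $N_l=1$. Finally we tensor with $\bo_K$ and replace $\bo_K\otimes R$ by its maximal order, which costs $p^{\lceil d_K\rceil}$ by Lemma~\ref{scalars}.
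\end{proof}

To a factor $S$ we attach the ring $A$ of power series $\sum_k a_kT^k$ over $F$, in the variables $(T_l)_{l\in\Sigma}$, for which $v(a_k)+\sum_l k_l/N_l$ tends to infinity. It is complete for the discrete Gauss valuation
$$w\Bigl(\sum_ka_kT^k\Bigr)=\min_k\Bigl(v(a_k)+\sum_l k_l/N_l\Bigr)\enspace,$$
which satisfies $w(fg)=w(f)+w(g)$. For a matrix, $w$ denotes the minimum over the entries. Since $T_l^{N_l}\in pS$, there is a continuous homomorphism $A\to S[1/p]$ fixing $F$ and the $T_l$, and
\begin{equation}\label{restrict}
\{f\in A:w(f)\ge0\}\text{ is mapped into }p^{-r}S\enspace.
\end{equation}

\begin{lemma}\label{pic}
Every direct summand $Q$ of $A^n$ of rank one is free.
\end{lemma}

\begin{proof}
This is the standard passage from a graded ring to a complete filtered ring. Let $\kappa$ be the residue field of $F$ and $\varpi$ a uniformising parameter. The graded ring of $A$ for $w$ is $\kappa[\varpi,\varpi^{-1},(T_l)]$, a localisation of a positively graded polynomial ring. The module $Q$ is closed in $A^n$, and we give it the induced filtration. Then $\gr Q\subseteq(\gr A)^n$ is finitely generated. By Hilbert's syzygy theorem it has a finite resolution by graded free modules of finite rank.

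Lift the first map of this resolution to a filtered map $A^{n_0}\to Q$, shifting the filtration on the basis vectors as needed. By completeness, this map is surjective on each step of the filtration. Its kernel is therefore a closed submodule whose graded module is the kernel of the graded map. Repeating the process along the resolution, we reach a kernel with zero graded module, which is zero. So $Q$ has a finite free resolution. Being projective, it is stably free, and taking top exterior powers gives $Q\cong A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{generator}]
The ring $\bo_K[G]$ is a product of group rings of the Sylow $p$-subgroup over the integers of unramified extensions of $K$. These extensions have the same value of $d_K$, so we may assume that $G$ is a $p$-group. Apply Lemma~\ref{split} with $j=2a$.

Choose $\bo_K[G]$-linear maps $\alpha:M\to\bo_K[G]^n$ and $\beta:\bo_K[G]^n\to M$ with $\beta\alpha=p^a$. The matrix $Y=\alpha\beta$ satisfies $Y^2=p^aY$, and the idempotent $p^{-a}Y$ has image isomorphic to $K\otimes M$. Lift $Y$ to a matrix over $\bo_K[X_1,\dots,X_r]$, where $X_l$ maps to $\gamma_l$.

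Fix a factor $S$. In the lifted matrix, substitute $\xi_l(1+T_l)$ or $\xi_l$ for $X_l$ as in Lemma~\ref{split}, and divide by $p^a$. We obtain a matrix $y$ over $A$ with $w(y)\ge-a$. Put $z=y^2-y$. The entries of $p^{2a}z$ lie in the ideal of $\bo_F[(T_l)]$ generated by the elements
$$(1+T_l)^{N_lp^j}-1\qquad(l\in\Sigma)\enspace.$$
These have valuation at least $j+1$: indeed $w((1+T_l)^{N_l}-1)\ge1$, and $w(f)\ge1$ implies $w((1+f)^p-1)\ge w(f)+1$. So $w(z)\ge1$, and we may define
$$\epsilon=y+(2y-1)\sum_{k\ge1}\frac12\binom{2k}{k}(-z)^k\enspace.$$
We have $2\epsilon-1=(2y-1)(1+4z)^{-1/2}$ and $(2y-1)^2=1+4z$, so $\epsilon$ is idempotent. The coefficients of the series are integers, so $w(\epsilon)\ge-a$. As $z$ maps to zero over $S[1/p]$, the matrices $\epsilon$ and $p^{-a}Y$ have the same image there.

Since $A$ is a domain, $\epsilon$ has constant rank, and this rank is at most one because $K\otimes M$ is cyclic. If it is one, Lemma~\ref{pic} shows that $\epsilon=uu'$ for a column $u$ and a row $u'$. Then $w(u)+w(u')=w(\epsilon)\ge-a$. Scaling by a power of $p$, we can arrange that $0\le w(u)<1$, and so $w(u')\ge-a-1$. If the rank is zero, take $u=u'=0$.

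We map these vectors to $S[1/p]$ and put all the factors $S$ together. By (\ref{restrict}) and Lemma~\ref{split}, we obtain a column $u$ and a row $u'$ over $K[G]$ such that $p^{-a}Y=uu'$, and such that $p^{b+r}u$ and $p^{b+r+a+1}u'$ have entries in $\bo_K[G]$. Put $x=\beta(p^{b+r}u)\in M$. For $x'\in M$ we have $\alpha(x')=p^{-a}Y\alpha(x')=u\,(u'\alpha(x'))$. Applying $\beta$, we find
$$p^{2a+2b+2r+1}x'=\bigl(p^{b+r+a+1}u'\alpha(x')\bigr)\,x\in\bo_K[G]\,x\enspace.$$
As $b=4ar+\lceil d_K\rceil$, this is the result.
\end{proof}

\subsection{Normal bases in abelian and Lubin-Tate extensions}

\begin{proof}[Proof of Theorem~\ref{T2}]
By class field theory, the Sylow $p$-subgroup of $G$ is generated by $r=D+2$ elements. By Theorem~\ref{T1}, the lattice $M=\bo_L/\bo_{L^H}$ is $p^a$-projective over $\bo_K[G]$, with $a=6s+15+\lceil d_K\rceil$. By the normal basis theorem, $K\otimes M\cong(1-\varepsilon_H)K[G]$. Part~1 now follows from Proposition~\ref{generator}.

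Let $\lambda\in\A_{L/K}$. By Part~1 there is $\mu\in\bo_K[G]$ such that $p^c\lambda-\mu$ kills the class of $x$ in $K\otimes M$. This class generates $K\otimes M$, so $(1-\varepsilon_H)(p^c\lambda-\mu)=0$. This proves Part~2.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
We have $\bo_{K_{\pi,n}}=\bo_K[\omega_n]$ for a primitive $n$th division point $\omega_n$. An element $h$ of $H=\Gal(K_{\pi,n}/K_{\pi,n-1})$ translates $\omega_n$, for the formal group law, by a first division point. With $q=|\bo_K/\bp_K|$, this gives $v(h\omega_n-\omega_n)\ge1/(e(q-1))\ge p^{-D}$. So $H\subseteq G[D]$, and Theorem~\ref{T2} applies.
\end{proof}

\begin{remark}
The constant in Theorem~\ref{T2} must depend on $K$. Take $p$ odd, $K=\Q_p(\zeta_{p^k})$, $L=\Q_p(\zeta_{p^{2k}})$ and $H\subseteq G[1]$ of order $p$. Then $\bo_L$ has an $\bo_K$-basis of eigenvectors for $G$. So $\A_{L/K}$ contains the idempotent of a faithful character, whose denominator is $p^k$, and Part~2 forces $c\ge k-1$.
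\end{remark}

\subsection{Associated orders and Leopoldt's problem}

Let $L/K$ be abelian, with group $G$ and wild inertia group $W$, and write $\nu=\nu(L/K)$. For $k\ge0$, let $V_k=G^{(k+2)e}$ be the image of $1+p^{k+2}\bo_K$ in $G$. Put $L_k=L^{V_k}$ and $\Gamma_k=G/V_k$. The logarithm shows that $V_k=V_0^{p^k}$ and that
$$V_0\cong\Z/p^{m_1}\times\cdots\times\Z/p^{m_D}\enspace,\qquad m_1\ge\cdots\ge m_D\ge0\enspace.$$
We set $m_2=0$ if $D=1$. Since $[W:V_0]\le p^{2D}$, we have
\begin{equation}\label{nu}
m_2+\cdots+m_D\le\nu\le m_2+\cdots+m_D+2D\enspace.
\end{equation}
We also have
\begin{equation}\label{diffk}
k-1\le v(\D_{L_k/K})\le k+2\qquad(0\le k\le m_1)\enspace.
\end{equation}
The upper bound is (\ref{conductor}). For the lower bound, note that $|\Gamma_k^t|\ge|V_l/V_k|\ge p^{k-l}$ when $0\le l\le k$ and $t\le(l+2)e$. So (\ref{hilbert}) gives $v(\D_{L_k/K})\ge\sum_{l=0}^k(1-p^{l-k})\ge k-1$.

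The next proposition says that the denominators of the associated order disappear on descending a tower of rank at least two.

\begin{proposition}\label{descent}
There is an integer $c_1$, depending only on $K$, such that for $0\le2k\le m_2$ the image of $\A_{L/K}$ in $K[\Gamma_k]$ is contained in $p^{-c_1}\bo_K[\Gamma_k]$.
\end{proposition}

\begin{proof}
Let $\lambda\in\A_{L/K}$, with image $\lambda_l$ in $K[\Gamma_l]$. Then $\lambda_l$ preserves the ideal $\Tr_{L/L_l}(\bo_L)$. Up to a power of $p$ this ideal lies between $p\bo_{L_l}$ and $\bo_{L_l}$, so $p\lambda_l\in\A_{L_l/K}$.

Let $(y_i)$ be an $\bo_K$-basis of $\bo_{L_l}$, and $(y_i^*)$ the dual basis of $\D_{L_l/K}^{-1}$. The coefficient of $g$ in an element $\mu\in K[\Gamma_l]$ equals $\sum_i\mu(y_i)\,g(y_i^*)$. With (\ref{diffk}), this gives a first estimate
\begin{equation}\label{crude}
\lambda_l\in p^{-l-3}\bo_K[\Gamma_l]\qquad(0\le l\le m_1)\enspace.
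\end{equation}

Now let $1\le l\le m_2$ and $H=V_{l-1}/V_l=\Gamma_l^{(l+1)e}$. This is a $p$-group with $p^2\le|H|\le p^D$. The group $\Gamma_l^{le}$ is a quotient of $(1+p^l\bo_K)/(1+p^{l+2}\bo_K)$, so $H\subseteq\Gamma_l[2D]$ by Lemma~\ref{deep}. Put $c_1=c(K,2D)+D+3$. Part~2 of Theorem~\ref{T2} gives
$$(1-\varepsilon_H)\lambda_l\in p^{-c_1}\bo_K[\Gamma_l]\enspace.$$
Suppose that $\lambda_l\in p^{-b}\bo_K[\Gamma_l]$ with $b\ge c_1$. Then $\varepsilon_H\lambda_l$ also lies in $p^{-b}\bo_K[\Gamma_l]$. Being $H$-invariant, it lies in $p^{-b}\Tr_H\bo_K[\Gamma_l]$. Its image in $K[\Gamma_{l-1}]$ is $\lambda_{l-1}$, and $\Tr_H$ maps to $|H|$. Therefore
$$\lambda_{l-1}\in p^{-(b-2)}\bo_K[\Gamma_{l-1}]\enspace.$$
By (\ref{crude}) we can start at $l=2k$ with $b=2k+c_1$. After $k$ steps we obtain the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
\textbf{Lower bound.} Let $\delta=\delta(L/K)$ and $k=\lfloor m_2/2\rfloor$. Choose $x\in\bo_L$ with $p^\delta\bo_L\subseteq\A_{L/K}\,x$, and an integer $t$ with
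$$p^{t+1}\bo_{L_k}\subseteq\Tr_{L/L_k}(\bo_L)\subseteq p^t\bo_{L_k}\enspace.$$
Put $y=p^{-t}\Tr_{L/L_k}(x)\in\bo_{L_k}$. Taking traces and using Proposition~\ref{descent}, we get
$$p^{\delta+c_1+1}\bo_{L_k}\subseteq\bo_K[\Gamma_k]\,y\enspace.$$
So $y$ generates a normal basis of $L_k/K$, and the invariants of $\bo_K[\Gamma_k]\,y$ are the $\bo_K$-multiples of $\Tr_{L_k/K}(y)$. In particular $p^{\delta+c_1+1}\in\Tr_{L_k/K}(\bo_{L_k})$. By (\ref{trace}) and (\ref{diffk}), $\delta+c_1+1\ge k-1$. Since $m_2\ge\nu/D-2$ by (\ref{nu}), the lower bound follows.

\medskip\noindent
\textbf{Upper bound.} We first reduce to the totally ramified case. Let $K'/K$ be unramified of degree $[L:K]$. The exponent of $\Gal(LK'/K)$ is $[K':K]$, so $K'$ is the maximal unramified subextension, and any lift of Frobenius generates a complement to the inertia group. Thus $LK'=L'K'$, where $L'/K$ is totally ramified with group isomorphic to the inertia group of $L/K$. Now $\bo_{LK'}=\bo_{L'}\otimes_{\bo_K}\bo_{K'}$, and $K'/K$ has a normal integral basis, so $\delta(LK'/K)\le\delta(L'/K)$. The trace maps $\bo_{LK'}$ onto $\bo_L$, so $\delta(L/K)\le\delta(LK'/K)$.

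Assume then that $L/K$ is totally ramified, so that $W$ is the Sylow $p$-subgroup of $G$. Let $H$ be a subgroup with $G/H$ cyclic, and put $t=v([G:H])$. Then $V_t\subseteq H$, so $v(\D_{L^H/K})\le t+2$ by (\ref{conductor}). As $L=L_{m_1}$, (\ref{diffk}) gives $v(\D_{L/L^H})\ge m_1-t-3$. On the other hand, $v(|H|)\le m_1+\nu+2D-t$. By (\ref{trace}),
$$p^{\nu+2D+3}\,\varepsilon_H\in\A_{L/K}\enspace.$$
Each primitive idempotent of $\Q[G]$ is a $\Z$-linear combination of these $\varepsilon_H$, and cuts out of $\Z[G]$ a ring of cyclotomic integers. So the $\varepsilon_H$ generate the maximal order of $\Q_p[G]$ as a $\Z_p[G]$-module. By Lemma~\ref{scalars}, the maximal order $\mathfrak M$ of $K[G]$ satisfies
$$p^a\mathfrak M\subseteq\A_{L/K}\enspace,\qquad\text{where }a=\nu+2D+3+\lceil d_K\rceil\enspace.$$
As $\mathfrak M$ is a product of discrete valuation rings, $\mathfrak M\bo_L=\mathfrak My$ for some $y\in L$. Then $x=p^ay$ lies in $\bo_L$, and $p^{2a}\bo_L\subseteq p^a\mathfrak Mx\subseteq\A_{L/K}\,x$. Hence $\delta(L/K)\le2a$.
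\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
Let $\Gamma$ be a finite abelian group and $B$ a subring of $K[\Gamma]$ contained in $\pi^{-t}\bo_K[\Gamma]$, with $t\ge1$. If $\pi^{-t}\mu\in B$, then $\pi^{-tp}\mu^p\in B$, so $\mu^p\equiv0$ modulo $\pi$. Write $\mu=\sum\mu_gg$. Since $\mu^p\equiv\sum\mu_g^pg^p$, the sum of the $\mu_g$ over each coset of the $p$-torsion subgroup of $\Gamma$ is divisible by $\pi$. So passing to the quotient of $\Gamma$ by its $p$-torsion replaces $t$ by $t-1$. By induction, the image of $B$ has integral coefficients in the quotient of $\Gamma$ by its $p^t$-torsion.

Now put $t=ec_1$ and $k=t+\lceil n/e\rceil$. Let $L=K_{\pi,n'}$ with $n'\ge2n+2et+4e$, so that $n'\ge(2k+2)e$. Since $D\ge2$, we have $m_2\ge2k$. By Proposition~\ref{descent}, the previous paragraph applies to the image $B$ of $\A_{L/K}$ in $K[\Gamma_k]$, where $\Gamma_k=\bo_K^\times/(1+p^{k+2}\bo_K)$.

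As $1+p^{k+2}\bo_K=(1+p^{k+2-t}\bo_K)^{p^t}$, the $p^t$-torsion of $\Gamma_k$ is generated by the images of $1+p^{k+2-t}\bo_K$ and of the $p^t$th roots of unity of $K$. It therefore has trivial image in $\bar G_n$. So the image of $\A_{L/K}$ in $K[\bar G_n]$ is contained in $\bo_K[\bar G_n]$, and the reverse inclusion is clear.
\end{proof}

\end{document}
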